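\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\CE{{\mathcal E}}
\def\CM{{\mathcal M}}
\def\Sel{{\mathrm{Sel}}}
\def\rk{{\rm rk}}
\def\an{{\rm an}}
\def\ord{{\mathrm{ord}}}
\def\eps{\varepsilon}
\def\qed{\hfill$\Box$\vspace{2ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed}

\title{More than $26.93\%$ of elliptic curves over $\Q$ have rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that more than $26.93\%$ of elliptic curves over $\Q$, ordered by
naive height, have algebraic and analytic rank one. The best bound that
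follows from earlier work is $26.12\%$; both bounds use the recently
announced Selmer converse theorem. The new step is to determine how much
cancellation among root numbers is forced by quadratic twisting, and to show
that all of it can be combined with the average size of the $5$-Selmer group.
We also deduce that the average rank is less than $0.88$.
\end{abstract}

\tableofcontents

\section{Introduction}

Write each elliptic curve over $\Q$ as $E_{A,B}:y^2=x^3+Ax+B$, where $A$ and
$B$ are integers and no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$.
The pair $(A,B)$ is determined by the curve, whose {\it height} is
$$H(E_{A,B}):=\max\{4|A|^3,27B^2\}.$$
According to the conjectures of Goldfeld~\cite{G} and Katz--Sarnak~\cite{KS},
the ranks $0$ and $1$ should each occur for half of all curves in the ordering
by height.

Bhargava and Skinner~\cite{BSk} proved that rank $1$ occurs for a positive
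proportion of curves, and Bhargava, Skinner, and Zhang~\cite{BSZ} obtained the
explicit proportion $20.68\%$. Bhargava and Shankar~\cite{BS5} had shown that
at least $26.12\%$ of curves have $5$-Selmer rank $1$, and so have rank $1$ if
their Tate--Shafarevich groups are finite. The converse to the theorem of
Gross--Zagier and Kolyvagin announced by OpenAI~\cite{OA} (see also~\cite{BT})
removes this proviso. As far as we know, $26.12\%$ is therefore the best bound
available so far. In this article we improve it.

\begin{theorem}\label{main}
In the ordering by height, more than $26.93\%$ of elliptic curves over $\Q$
have algebraic and analytic rank $1$.
\end{theorem}

More precisely, let $\rk(E)$ and $\rk_\an(E)$ be the algebraic and analytic
ranks of $E$. In Section~\ref{method} we define a constant $\kappa$, with
$0.567<\kappa<0.576$: it is the largest proportion of curves that can be
arranged in pairs of quadratic twists with opposite root numbers. We prove that
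\begin{equation}\label{precise}
\liminf_{X\to\infty}\,
\frac{\#\{E:\rk(E)=\rk_\an(E)=1\mbox{ and }H(E)<X\}}{\#\{E:H(E)<X\}}
\;\geq\;\frac{19}{40}\,\kappa .
\end{equation}
The corresponding constant in \cite{BS5} and \cite{BSZ} is $0.5501$. The same
argument improves the other three bounds of \cite{BS5}, which are $20.62\%$,
$83.75\%$, and $0.885$.

\begin{corollary}\label{cor}
Order the elliptic curves over $\Q$ by height.
\begin{itemize}
\item[\rm (a)] More than $21.26\%$ have algebraic and analytic rank $0$.
\item[\rm (b)] More than $83.89\%$ satisfy $\rk(E)=\rk_\an(E)\leq1$ and have
finite Tate--Shafarevich group.
\item[\rm (c)] The $\liminf$ of the average rank exceeds $0.2693$, and the
$\limsup$ is less than $0.88$.
\end{itemize}
\end{corollary}

The numerical gain is modest, and we are far from the conjectured $50\%$. We
have also been unable to prove that root numbers are equidistributed, which
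would replace $\kappa$ by $1$ in (\ref{precise}). What we do obtain is all of
the cancellation that quadratic twisting can provide; see Remark~\ref{limit}.

Theorem~\ref{main} relies on the preprint~\cite{OA} for the passage from Selmer
ranks to ranks. Our results on root numbers and Selmer ranks
(Theorems~\ref{cancel} and~\ref{selmer}) do not, and neither does the bound
$0.88$. If the criterion of \cite{BSZ} is used in place of \cite{OA}, our
computation raises $20.68\%$ to $21\%$; see Remark~\ref{without}.

\section{Method of proof}\label{method}

There are only $O(X^{1/2})$ curves of height less than $X$ with $AB=0$. Let
$\CE(X)$ be the set of the remaining curves of height less than $X$, and put
$N(X):=\#\CE(X)\asymp X^{5/6}$. For a squarefree integer $d$, let $E^d$ be the
quadratic twist of $E$ by $d$. When $AB\neq0$ these curves are distinct, and we
call the set of them the {\it twist class} of $E$.

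Let $w(E)$ be the root number of $E$. Although $w(E)$ involves the M\"obius
function of the discriminant, the product $w(E)w(E^d)$ is governed by
congruence conditions. With $d=-1$, this observation was used by
Wong~\cite{W} and by Bhargava and Shankar~\cite{BS3,BS5} to construct families
with equidistributed root number; the family in \cite[Thm.~6]{BS5} has density
greater than $55.01\%$. The twist by $-1$ has the advantage of preserving the
height. A twist that changes the height, namely $d=-39$, appears in~\cite{BSk}.

We use all twists at once. Define
$$U(X):=\sum_{C}\Bigl|\sum_{E\in C\cap\CE(X)}w(E)\Bigr|,$$
where $C$ runs over the twist classes. If we form as many disjoint pairs as
possible of twists in $\CE(X)$ with opposite root numbers, then exactly $U(X)$
curves are left over.

\begin{theorem}\label{cancel}
The limit $\kappa:=1-\lim_{X\to\infty}U(X)/N(X)$ exists, and
$0.567<\kappa<0.576$.
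\end{theorem}

The local computations behind Theorem~\ref{cancel} are made in
Section~\ref{local}, and the proof is completed in Section~\ref{global}. The
twist by $-1$, treated without discarding any reduction type, accounts for
about $55.87\%$ of all curves. The twists by $\pm2$ bring this to about
$56.64\%$, and those by $\pm3$ carry it past $56.7\%$.

To pass to Selmer groups we need two known theorems. The notion of a large
family is recalled in Section~\ref{avg}.

\begin{theorem}[{\cite[Thm.~31]{BS5}}]\label{thBS}
In every large family of elliptic curves over $\Q$, ordered by height, the
average of $\#\Sel_5(E)$ is $6$.
\end{theorem}

\begin{theorem}[Dokchitser--Dokchitser \cite{DD}]\label{thDD}
For an elliptic curve $E$ over $\Q$, put
$$r(E):=\dim_{\F_5}\Sel_5(E)-\dim_{\F_5}E(\Q)[5].$$
Then $w(E)=(-1)^{r(E)}$.
\end{theorem}

Whether a curve can be paired depends on $X$, so the paired curves do not form
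a family to which Theorem~\ref{thBS} applies. We describe them instead by a
weight that depends only on local data and on $H(E)/X$, and we show in
Lemma~\ref{average} that the bound $6$ persists for such weights. This leads,
in Section~\ref{count}, to the following result.

\begin{theorem}\label{selmer}
In the ordering by height, the sets of elliptic curves with $r(E)=1$, with
$r(E)=0$, and with $r(E)\leq1$ have lower densities at least
$$\frac{19\kappa}{40},\qquad\frac{3\kappa}{8},\qquad
\frac{19}{24}+\frac{\kappa}{12},$$
respectively. The $\limsup$ of the average of $r(E)$ is at most
$\frac{21}{20}-\frac{3\kappa}{10}$.
\end{theorem}

Theorem~\ref{main} is then a consequence of the case $p=5$ of the converse
theorem.

\begin{theorem}[{\cite[Thm.~1.1]{OA}}]\label{thOA}
Let $E$ be an elliptic curve over $\Q$ and let $p$ be a prime. If the
$\Z_p$-corank $s$ of $\Sel_{p^\infty}(E)$ is $0$ or $1$, then
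$\rk(E)=\rk_\an(E)=s$ and the Tate--Shafarevich group of $E$ is finite.
\end{theorem}

\section{Root numbers of quadratic twists}\label{local}

\subsection{Local signs}

Put $\Delta:=-4A^3-27B^2$, so that the discriminant of the equation $E_{A,B}$
is $16\Delta$. For a place $\nu$ of $\Q$, let $w_\nu$ be the local root number
and $(\cdot,\cdot)_\nu$ the Hilbert symbol. Define
$$\omega_\nu(d):=w_\nu(E)\,w_\nu(E^d)\,(-\Delta,d)_\nu .$$
This makes sense for any $(A,B)\in\Q_\nu^2$ with $\Delta\neq0$. It is a locally
constant function of $(A,B)$, as one sees from the formulas for $w_\nu$ in
\cite{Roh} and~\cite{Hal}. For a curve over $\Q$, Hilbert reciprocity gives
\begin{equation}\label{product}
\eps_d:=w(E)w(E^d)=\prod_\nu\omega_\nu(d).
\end{equation}
This normalization of the local factors comes from Kramer and
Tunnell~\cite{KT}. Klagsbrun, Mazur, and Rubin~\cite{KMR} averaged such
products over $d$ with $E$ fixed; we shall average over $E$ with $d$ fixed.

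Let $m_p$ denote the number of geometric components of the special fiber of
the minimal regular model of $E$ at $p$.

\begin{lemma}\label{signs}
Let $d$ be squarefree and let $p$ be an odd prime.
\begin{itemize}
\item[\rm (i)] We have $\omega_\infty(d)=-1$ if and only if $d<0$ and $\Delta>0$.
\item[\rm (ii)] If $p\nmid d$, then $\omega_p(d)=(\frac dp)^{m_p-1}$. In
particular, $\omega_p(d)=1$ if also $p^2\nmid\Delta$.
\item[\rm (iii)] If $p\mid d$ and $p\nmid\Delta$, then
$\omega_p(d)=(\frac\Delta p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $w_\infty$ is always $-1$. At any prime, the unramified
quadratic twist multiplies the local root number by $(-1)^f$, where $f$ is the
conductor exponent \cite[(3.4.6)]{Tate}. So for $p\nmid d$ we have
$\omega_p(d)=(\frac dp)^{f+\ord_p\Delta}$, and Ogg's formula gives
$\ord_p\Delta\equiv f+m_p-1\pmod{12}$. This proves (ii). In (iii) we have
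$w_p(E)=1$, $w_p(E^d)=(\frac{-1}p)$, and $(-\Delta,d)_p=(\frac{-\Delta}p)$.
\end{proof}

Let $\Omega_p$ be the set of $(A,B)\in\Z_p^2$ with $\Delta\neq0$ that do not lie
in $p^4\Z_p\times p^6\Z_p$. We give it the probability measure
$dA\,dB/(1-p^{-10})$. Call a pair {\it twist-minimal at $p$} if it does not lie
in $p^2\Z_p\times p^3\Z_p$. The other elements of $\Omega_p$ are the pairs
$(p^2A,p^3B)$ with $(A,B)$ twist-minimal.

Let $\Omega_\infty$ be the set of the two possible signs of $\Delta$, with mass
$1/5$ for $\Delta>0$ and $4/5$ for $\Delta<0$. These are the corresponding
proportions of the area of the region $H<X$. By Lemma~\ref{signs}(i), the mean
of $\omega_\infty(d)$ is $3/5$ for $d<0$ and $1$ for $d>0$.

\subsection{Odd primes}

\begin{lemma}\label{odd}
For an odd prime $p$, the probability in $\Omega_p$ that $m_p$ is even is
$$q_p=\frac{(1+p^{-5})g_p+e_p+p^{-5}o_p}{1-p^{-10}},$$
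where $(g_3,e_3,o_3)=(\frac2{27},\frac1{486},\frac1{1458})$ and
$$(g_p,e_p,o_p)=\Bigl(\frac{p-1}{p^4},\ \frac{p-1}{p^2(p+1)},\
\frac{p-1}{p(p+1)}\Bigr)\qquad(p\geq5).$$
\end{lemma}

\begin{proof}
Among the twist-minimal pairs, let $g_p$ be the Haar measure of those with
potentially good reduction and $m_p$ even. Let $e_p$ and $o_p$ be the measures
of those with potentially multiplicative reduction and $m_p$ even and odd,
respectively. Twisting by $p$ multiplies measures by $p^{-5}$. By Ogg's formula
it preserves the parity of $m_p$ in the potentially good case, because the wild
part of the conductor is unchanged and the tame part is $0$ or $2$. In the
potentially multiplicative case it interchanges the conductor exponents $1$
and $2$, and so reverses the parity of $m_p$. This gives the formula for $q_p$,
and it remains to evaluate the three measures.

Let $p\geq5$. A twist-minimal pair has type ${\rm I}_n$ ($n\geq0$), II, III, or
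IV. Of these, $m_p$ is even for type III and for ${\rm I}_n$ with $n\geq2$ even.
Type III means that $\ord_pA=1$ and $\ord_pB\geq2$, which has measure
$(p-1)/p^4$. For $n\geq1$, type ${\rm I}_n$ has measure $(p-1)^2/p^{n+2}$, since
the curve $\Delta=0$ has $p-1$ smooth points over $\F_p$. Summing over even and
odd $n$ gives $e_p$ and $o_p$.

Let $p=3$. The reduction is good if $3\nmid A$. Otherwise choose
$t\in\{0,\pm1\}$ with $t\equiv-B\pmod3$, and translate $x$ by $t$ to obtain
$y^2=x^3+3tx^2+a_4x+a_6$. For each $t$, the map $(A,B)\mapsto(a_4,a_6)$ is a
measure-preserving bijection onto $(3\Z_3)^2$. Unless $9\mid a_4$ and
$27\mid a_6$, Tate's algorithm gives type II, III, or IV. Type III occurs when
$\ord_3a_4=1$ and $9\mid a_6$, with total measure $3\cdot\frac2{81}=\frac2{27}$.

If $9\mid a_4$ and $27\mid a_6$, the pair is twist-minimal exactly when
$t=\pm1$, and these pairs have measure $2/243$. The curve is then the twist by
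$3$ of $y^2=x^3+tx^2+ax+b$, with $(a,b)$ uniformly distributed in $\Z_3^2$. This
cubic has no triple root modulo $3$, and the derivative of its discriminant
with respect to $b$ is a unit. Hence $E$ has type ${\rm I}_n^*$ with probability
$2/3^{n+1}$ for each $n\geq0$, and then $m_3=n+5$. The odd $n$ have probability
$1/4$ and the even $n\geq2$ have probability $1/12$, which gives $e_3$ and $o_3$.
\end{proof}

For $d\in\{-1,2,-2\}$, Lemma~\ref{signs}(ii) shows that the mean of
$\prod_{p>2}\omega_p(d)$ is
$$P_d:=\prod_{p>2,\ (\frac dp)=-1}(1-2q_p).$$

\begin{lemma}\label{numbers}
We have
$$0.79<P_{-1}<0.7927,\qquad \frac{P_{-1}}{1-2q_3}<0.936,\qquad
P_2>0.74,\qquad P_{-2}>0.85.$$
\end{lemma}

\begin{proof}
Lemma~\ref{odd} gives $q_3=0.0764406\ldots$, and $q_p<p^{-2}$ for $p\geq5$. To
bound tails we use $\sum_{j\geq0}(n+kj)^{-2}<1/(k(n-k/2))$, which follows from
convexity.

The factors of $P_{-1}$ with $3<p<100$ have product $0.93575\ldots$, and
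including $p=3$ gives $0.79269\ldots$. The remaining primes are of the form
$103+12j$ or $107+12j$, so their factors have product greater than
$1-\frac16(\frac1{97}+\frac1{101})>0.99663$. This proves the bounds on $P_{-1}$.

The factors with $p<19$ have product $0.7704\ldots$ in $P_2$ and $0.8906\ldots$
in $P_{-2}$. The remaining primes are of the form $19+6j$ or $23+6j$, and their
factors have product greater than $1-\frac13(\frac1{16}+\frac1{20})=0.9625$.
\end{proof}

\subsection{The prime $2$}

Let $\CM\subset\Omega_2$ be the set of twist-minimal pairs. Integrals over $\CM$
will be taken with respect to $dA\,dB$, so that $\int_\CM1=31/32$. Let $\chi$
and $\psi$ be the characters $(\frac{-1}\cdot)$ and $(\frac2\cdot)$ of
$\Z_2^\times$. Write $D$ for the odd part of $-\Delta=4A^3+27B^2$ (with its
sign), and write $W_d$ for the local root number of $E^d$ at $2$. The signs
that we need are
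\begin{eqnarray*}
\alpha&:=&\omega_2(-1)\;=\;W_1W_{-1}\,\chi(D),\\
\beta&:=&\omega_2(2)\,\omega_2(-2)\;=\;W_2W_{-2}\,\chi(D),\\
\gamma&:=&\omega_2(2)\;=\;W_1W_2\,\psi(D).
\end{eqnarray*}
Let $f_d$ be the conductor exponent of $E^d$ at $2$, and put
$$f:=\min\{f_1,f_{-1},f_2,f_{-2}\},\qquad \eta:=(-1)^{f_1+f_{-1}}.$$
Since $\Q_2(\sqrt{-3})=\Q_2(\sqrt5)$ is unramified, twisting $E$ by $-3$ or by
$5$ multiplies each $W_d$ by $(-1)^{f_d}$. In particular,
\begin{equation}\label{three}
\omega_2(3)\,\omega_2(-3)=\eta\alpha.
\end{equation}

Root numbers and conductor exponents over $\Q_2$ have been tabulated by
Halberstadt~\cite{Hal} and Papadopoulos~\cite{Pap}; see also \cite{Riz}, and
\cite{Roh} for potentially multiplicative reduction. The next lemma restates
the part of these tables that we use.

\begin{lemma}\label{table}
The set $\CM$ is the disjoint union of the nineteen sets in Table~$\ref{t1}$,
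on which $f$, $D$, $W_1W_{-1}$, and $W_2W_{-2}$ are as shown. Furthermore:
\begin{itemize}
\item[\rm (i)] After $E$ is replaced by one of $E^{\pm1},E^{\pm2}$ having
conductor exponent $f$, the sequence $(f_1,f_{-1},f_2,f_{-2})$ is $(f,4,6,6)$ if
$f\leq3$, is $(5,5,6,6)$ if $f=5$, and is $(f,f,f,f)$ if $f\geq7$. If $f\leq3$,
this curve has $W_2=1$ and $W_{-2}=-1$, and it has $W_{-1}=1$ exactly when $f=3$.
\item[\rm (ii)] In the rows marked $*$, the twist of conductor exponent $f$ is
$E$ or $E^{-1}$. These are exactly the rows in which $\eta=-1$.
\item[\rm (iii)] In row $12$, the product $W_1W_2$ is $-1$ if $16\mid B$, and is
$-\chi(A/2)$ otherwise.
\end{itemize}
\end{lemma}

\begin{table}[ht]
\centering\small
$\begin{array}{r|l|c|c|c|c|c}
&\mbox{conditions}&\ord_2(c_4,c_6,16\Delta)&f&D&W_1W_{-1}&W_2W_{-2}\\ \hline
1&A\equiv3\,(4),\ B\mbox{ odd}&(4,5,4)&2&7\,(8)&1&-1\\
2&A\equiv0\,(4),\ B\mbox{ odd}&(\geq6,5,4)&2&3\,(8)&1&-1\\
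3&A\equiv0\,(8),\ B\equiv4\,(8)&(\geq7,7,8)&2&3\,(8)&1&-1\\
4&A\equiv1\,(4),\ B\mbox{ odd}&(4,5,4)&3&7\,(8)&*&-1\\
5&A\equiv2\,(4),\ B\mbox{ odd}&(5,5,4)&3&3\,(8)&*&-1\\
6&A\equiv4\,(8),\ B\equiv4\,(8)&(6,7,8)&3&3\,(8)&*&-1\\
7&A\equiv0\,(4),\ B\equiv2\,(4)&(\geq6,6,6)&0&3\,(8)&-1&-1\\
8&A\equiv2\,(4),\ B\equiv2\,(4)&(5,6,6)&5&3\,(8)&1&\chi(A/2)\\
9&A\equiv1\,(4),\ B\equiv0\,(4)&(4,\geq7,6)&5&1\,(4)&1&(-1)^{B/4}\\
10&A\equiv3\,(4),\ B\equiv0\,(4)&(4,\geq7,6)&5&3\,(4)&(-1)^{B/4}&1\\
11&A\equiv2\,(4),\ B\equiv4\,(8)&(5,7,8)&7&1\,(4)&\chi(A/2)&-\chi(A/2)\\
12&A\equiv2\,(4),\ B\equiv0\,(8)&(5,\geq8,9)&8&&(-1)^{B/8}&(-1)^{B/8}\\ \hline
13&n=1&(4,6,7)&7&&-\chi(D)&\chi(D)\\
14&n=2,\ D\equiv1\,(4)&(4,6,8)&2&1\,(4)&1&-1\\
15&n=2,\ D\equiv3\,(4)&(4,6,8)&3&3\,(4)&*&-1\\
16&n=3&(4,6,9)&5&&-\chi(D)&1\\
17&n=4,5&(4,6,6+n)&3&&*&-1\\
18&n=6&(4,6,12)&0&&-1&-1\\
19&n\geq7&(4,6,6+n)&1&&*&-1
\end{array}$
\caption{The twist-minimal pairs at $2$. In rows 13--19, $A$ is odd,
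$B\equiv2\pmod4$, and $n=\ord_2\Delta-2$. The values marked $*$ will not be
needed.}\label{t1}
\end{table}

\begin{proof}
We have $c_4=-48A$ and $c_6=-864B$; let $u$ and $v$ be their odd parts. Twisting
by $-1$ replaces $v$ by $-v$. Twisting by $2$ fixes $u$ and $v$ and adds
$(2,3,6)$ to the triple of valuations, from which $(4,6,12)$ is to be subtracted
if the equation is not minimal. The cited tables are arranged by this triple
and by congruences on $u$ and $v$. The assertions about conductor exponents,
and about root numbers when $f\leq3$, can be read from them directly, apart
from the distinction between rows 14 and 15, which we treat below. For
$f\geq5$ their entries are as follows.
\begin{itemize}
\item Row 8: $W_1=-\chi(u)$, and $W_2=\psi(v)$ or $\chi\psi(v)$ according as
$u\equiv1$ or $3\pmod4$.
\item Row 9: $W_1=-(-1)^{B/4}$. We have $W_2=1$ exactly when
$B-3A\equiv9,13\pmod{16}$ if $8\nmid B$, and when $B-3A\equiv5,9\pmod{16}$ if
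$8\mid B$.
\item Row 10: $W_1=1$ exactly when $-3A-B\equiv7,11\pmod{16}$, and
$W_2=-(-1)^{B/4}$.
\item Row 11: $(W_1,W_2)$ is $(-\psi(v),-\chi(v)\psi(uv))$ or
$(\chi\psi(v),\psi(uv))$ according as $u\equiv1$ or $3\pmod4$.
\item Row 12: $(W_1,W_2)$ is $(\chi\psi(u),-\chi\psi(u))$ if $16\mid B$, and is
$(\psi(u+2v),\chi\psi(u+2v))$ otherwise.
\item Row 13: $W_1=-\chi\psi(v)$ or $-\psi(v)$ according as $u\equiv3$ or
$7\pmod8$, and $W_2=1$ exactly when $u\equiv11$ or $u+4v\equiv3\pmod{16}$.
\item Row 16: $W_1=1$ exactly when $v\equiv7\pmod8$ or $u+2v\equiv11\pmod{32}$,
and $W_2=\chi(D)$.
\end{itemize}
Comparing the values at $B$ and $-B$ gives rows 8--12, and (iii) is also clear.

In rows 13--19 we have $v^2-u^3=27\cdot2^nD$. In row 13, this shows that
$D\equiv1\pmod4$ exactly when $u\equiv3\pmod8$, which gives the stated products.
For $n=2$, twist by $\pm1$ so that $v=1+4i$, and write $u=5+8j$. The tables give
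$f=3$ or $2$ according as $u+2v\equiv7$ or $15\pmod{16}$, that is, according as
$i+j$ is even or odd. Since $D\equiv3+2(i+j)\pmod4$, we obtain rows 14 and 15.
In row 16, twists by $-1$ and $5$ preserve $W_1W_{-1}$ and $\chi(D)$, so we may
assume that $v=1+8i$. Then $W_{-1}=1$ and $u=9+16j$, so that $W_1=(-1)^{i+j}$.
Again $D\equiv3+2(i+j)\pmod4$, and hence $W_1W_{-1}=-\chi(D)$.
\end{proof}

\begin{proposition}\label{two}
We have
$$\int_\CM\alpha=\int_\CM\eta\alpha=-\frac{17}{64},\qquad
\int_\CM\beta=\frac{19}{32},\qquad
\int_\CM\eta\beta=\frac1{32},\qquad
\int_\CM\alpha\beta=-\frac{143}{512},$$
and each of $\gamma$, $\beta\gamma$, $\alpha\gamma$, $\alpha\beta\gamma$ has
integral $-7/128$ over $\CM$.
\end{proposition}

\begin{table}[ht]
\centering\small
$\begin{array}{l|r|rrrrr}
\mbox{rows}&512\times\mbox{measure}&\alpha&\beta&\alpha\beta&\eta\beta&
\gamma\mbox{ and }\beta\gamma\\ \hline
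1,2,3&136&-1&1&-1&1&0\\
4&64&0&1&0&-1&-1/2\\
5,6&72&0&1&0&-1&1/2\\
7&32&1&1&1&1&-1\\
8&32&-1&0&0&0&0\\
9&32&1&0&0&0&0\\
10&32&0&-1&0&-1&0\\
11&16&0&0&-1&0&0\\
12&16&0&0&1&0&0\\
13&32&-1&1&-1&1&0\\
14&8&1&-1&-1&-1&0\\
15&8&0&1&0&-1&0\\
16&8&-1&0&0&0&0\\
17,19&7&0&0&0&0&0\\
18&1&0&0&1&0&0\\ \hline
512\times\mbox{integral}&496&-136&304&-143&16&-28
\end{array}$
\caption{Mean values on the sets of Table~\ref{t1}.}\label{t2}
\end{table}

\begin{proof}
We verify Table~\ref{t2}. Cubing is a measure-preserving bijection of
$\Z_2^\times$. So if $B$ is fixed in rows 13--19, each $n\geq1$ occurs with
probability $2^{-n}$. For the same reason $D$ is uniformly distributed in
$\Z_2^\times$ for fixed $B$ in each of rows 12--19, subject to the stated
congruence in rows 14 and 15. The twists
$$(A,B)\mapsto(A,-B)\qquad\mbox{and}\qquad(A,B)\mapsto(25A,125B)$$
by $-1$ and $5$ preserve each row, the measure, and the class of $D$ modulo $8$.

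In the rows marked $*$, the twist by $5$ reverses $\alpha$ and fixes $\beta$. Thus
$\alpha$, $\eta\alpha$, and $\alpha\beta$ have mean $0$ there, and in particular
$\int\eta\alpha=\int\alpha$. The other entries for $\alpha$, $\beta$,
$\alpha\beta$, and $\eta\beta$ are immediate from Table~\ref{t1}.

For $\gamma$ and $\beta\gamma=W_1W_{-2}\,\chi\psi(D)$ we argue according to the
value of $f$.
\begin{itemize}
\item If $f=2$ or $7$, then $W_{-1}W_{-2}=-W_1W_2$. The twist by $-1$ therefore
reverses both signs, and their means vanish.
\item If $f=5$, then $f_1$ and $f_{\pm2}$ have opposite parities, so the twist by
$5$ reverses both signs.
\item If $f=8$, then $A\mapsto A+8$ changes $D$ by $4$ modulo $8$. It fixes
$\beta$, and it fixes $W_1W_2$ by Lemma~\ref{table}(iii). Hence it reverses both
signs.
\item If $f=0$, then $W_1W_2=1$. So $\gamma=\psi(D)$ and
$\beta\gamma=-\chi\psi(D)$, which gives rows 7 and 18.
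\item If $f=1$ or $3$, the twist by $-1$ fixes $D$ and interchanges the halves of
the row on which $f_1=f$ and $f_1=4$. On the first half, the twist by $5$
reverses both signs. On the second half $W_2=-1$ and $W_{-2}=1$, while $W_1=1$ if
$f=3$ and $W_1=-1$ if $f=1$. For $f=3$, the means of $\gamma$ and $\beta\gamma$
on the row are thus those of $-\frac12\psi(D)$ and $\frac12\chi\psi(D)$. For
$f=1$ they are the negatives of these. This gives rows 4--6, 15, 17, and 19.
\end{itemize}
Finally, the twist by $-1$ carries $\gamma$ to $\alpha\beta\gamma$ and
$\beta\gamma$ to $\alpha\gamma$, which gives the last two integrals.
\end{proof}

\section{Cancellation in twist classes}\label{global}

\subsection{Averaging over curves}\label{avg}

A family of elliptic curves is {\it defined by congruence conditions} if it
consists of the $E_{A,B}$ with $(A,B)\in\Sigma_p$ for every $p$, possibly with
the sign of $\Delta$ prescribed. Here each $\Sigma_p$ is a closed subset of
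$\{(A,B)\in\Z_p^2:\Delta\neq0\}$ whose boundary has measure $0$. The family is
{\it large} if, for all but finitely many $p$, the set $\Sigma_p$ contains every
pair with $p^2\nmid\Delta$. By \cite[Thm.~3.17]{BS2}, we have
$N(X)\sim cX^{5/6}$ for some $c>0$, and the density of a large family is the
measure of the corresponding subset of the probability space
$$\Omega:=\Omega_\infty\times\prod_p\Omega_p.$$

Let $\delta=\delta(E)$ be the product of the primes at which $(A,B)$ is not
twist-minimal. For squarefree $d$, the model of $E^d$ used to define its height
is $E_{e^2A,e^3B}$, where $e=d/\gcd(d,\delta)^2$. Hence
\begin{equation}\label{height}
H(E^d)=\frac{d^6}{\gcd(d,\delta)^{12}}\,H(E).
\end{equation}

By a {\it twist statistic} we mean a bounded nonnegative function $\Phi$ of a
pair $(E,X)$, with $E\in\CE(X)$, that depends only on $\delta(E)$ and on the set
$$\{(d,\eps_d):H(E^d)<X\}.$$
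The condition $p^2\mid\Delta$ has probability $O(p^{-2})$ in $\Omega_p$. So
$\delta$ and the products $\eps_d=\prod_\nu\omega_\nu(d)$ are defined almost
everywhere on $\Omega$. By (\ref{height}), we may then also regard $\Phi$ as a
function on $(0,1)\times\Omega$, the first coordinate $t$ standing for $H(E)/X$.
We give $(0,1)$ the probability measure $d(t^{5/6})$.

\begin{lemma}\label{average}
For every twist statistic $\Phi$, we have
$$\lim_{X\to\infty}\frac1{N(X)}\sum_{E\in\CE(X)}\Phi=\int_{(0,1)\times\Omega}\Phi$$
and
$$\sum_{E\in\CE(X)}\Phi\cdot\#\Sel_5(E)\;\leq\;6\sum_{E\in\CE(X)}\Phi+o(N(X)).$$
\end{lemma}

\begin{proof}
Fix a small $\theta>0$. Choose $K$ so that $\delta>K$ has probability less than
$\theta$ in $\Omega$, and put $T=K^2\theta^{-1/6}$. If $\delta(E)\leq K$ and
$H(E)\geq\theta X$, then by (\ref{height}) only those $d$ with $|d|\leq T$ can
satisfy $H(E^d)<X$.

Choose $L>\max\{T,3\}$ so that, with probability greater than $1-\theta$, we
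have $p^2\nmid\Delta$ for all $p>L$. In that event, every $p>L$ satisfies
$p\nmid\delta$ and $\omega_p(d)=1$ for $|d|\leq T$, by Lemma~\ref{signs}(ii). For
$p\leq L$, the condition $p\mid\delta$ and the signs $\omega_p(d)$ with
$|d|\leq T$ are locally constant on the open set $\Omega_p\subset\Z_p^2$. Up to
a set of arbitrarily small measure, $\Omega_p$ is therefore a finite disjoint
union of residue classes on which they are constant. In this way we obtain
finitely many disjoint large families $F_i$, of total density greater than
$1-3\theta$, on each of which $\delta$ is a constant not exceeding $K$ and
$\eps_d$ is constant for every $|d|\leq T$.

By (\ref{height}), we can divide $[\theta,1)$ into finitely many intervals $J$
so that $\Phi$ takes a single value, independent of $X$, on each cell
$\{E\in F_i:H(E)/X\in J\}$. Such a cell has $(\mu+o(1))N(X)$ elements, where $\mu$
is the measure of the corresponding subset of $(0,1)\times\Omega$. Applying
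Theorem~\ref{thBS} at both endpoints of $J$, we see that the sum of
$\#\Sel_5(E)$ over the cell is $(6\mu+o(1))N(X)$.

Now subtract from the totals for the family of all curves. At most
$(3\theta+\theta^{5/6}+o(1))N(X)$ curves lie in no cell, and the sum of
$\#\Sel_5(E)$ over them is at most $6$ times this bound. Discarding the curves
with $AB=0$ changes each count by $o(N(X))$ and can only decrease the Selmer
sums. As $\Phi$ is bounded and nonnegative, both assertions follow on letting
$\theta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{cancel}}

For $E\in\CE(X)$, let $n_\pm$ be the number of $d$ with $H(E^d)<X$ and
$\eps_d=\pm1$. Note that $n_+\geq1$. Define the twist statistic
$$\phi:=\min\{1,n_-/n_+\}.$$
Suppose a twist class contains $a$ curves of $\CE(X)$ with one root number and
$b$ with the other. Then the curves of each root number have total
$\phi$-weight $\min\{a,b\}$. Hence
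\begin{equation}\label{balance}
\sum_{E\in\CE(X)}\phi\,w(E)=0\qquad\mbox{and}\qquad
\sum_{E\in\CE(X)}\phi=N(X)-U(X).
\end{equation}
By Lemma~\ref{average}, the limit $\kappa$ exists and equals
$\int_{(0,1)\times\Omega}\phi$.

To estimate $\kappa$, divide each twist class into {\it blocks}
$\{E^{\pm1},E^{\pm2}\}$, and define $U_2(X)$ in the same way as $U(X)$ but with
blocks in place of classes. Put
$$s_d:=\tfrac12(\eps_d+\eps_{-d})\in\{0,\pm1\}.$$
Each block contains exactly two curves with $\delta$ odd. They have the same
height, and the other two have $2^6$ times that height. Thus $U_2(X)$ is the
sum, over $E\in\CE(X)$ with $\delta$ odd, of $|s_1|$ if $H(E)\geq2^{-6}X$ and of
$|s_1+s_2|$ otherwise. By Lemma~\ref{average},
$$u_2:=\lim_{X\to\infty}\frac{U_2(X)}{N(X)}
=\frac{(1-2^{-5})I_1+2^{-5}I_2}{1-2^{-10}},$$
where $I_1$ and $I_2$ are the integrals of $|s_1|$ and $|s_1+s_2|$ over
$\CM\times\prod_{\nu\neq2}\Omega_\nu$.

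We have $|s_1|=\frac12(1+\eps_{-1})$ and
\begin{eqnarray*}
|s_1+s_2|&=&s_1^2+s_2^2-s_1^2s_2^2+s_1s_2\\
&=&\tfrac14\bigl(3+\eps_{-1}+\eps_2\eps_{-2}-\eps_{-1}\eps_2\eps_{-2}
+(1+\eps_{-1})(\eps_2+\eps_{-2})\bigr).
\end{eqnarray*}
For $\nu\neq2$, Lemma~\ref{signs} shows that $d\mapsto\omega_\nu(d)$ is a
character of the group of square classes $\{\pm1,\pm2\}$. In particular,
$\eps_{-1}\eps_2\eps_{-2}=\alpha\beta$. The product of these characters over
$\nu\neq2$ has mean $\frac35P_{-1}$, $P_2$, and $\frac35P_{-2}$ at $d=-1$, $2$,
and $-2$, respectively. Proposition~\ref{two} now gives
\begin{eqnarray*}
I_1&=&\frac12\Bigl(\frac{31}{32}-\frac{17}{64}\cdot\frac35P_{-1}\Bigr),\\
I_2&=&\frac14\Bigl(\frac{93}{32}+\frac{21}{64}\cdot\frac35P_{-1}
+\frac{143}{512}-\frac7{64}\Bigl(P_2+\frac35P_{-2}\Bigr)\Bigr).
\end{eqnarray*}
Therefore, with exact decimal coefficients,
$$1023\,u_2=505.984375-77.475\,P_{-1}-0.875\,P_2-0.525\,P_{-2}.$$
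From Lemma~\ref{numbers} and the trivial bound $P_{\pm2}<1$ we obtain
\begin{equation}\label{u2}
0.4331<u_2<0.433711.
\end{equation}

Next we use the twists by $\pm3$. Suppose that $\gcd(\delta(E),6)=1$ and
$6^{-6}X\leq H(E)<3^{-6}X$. Then the whole block of $E$ lies in $\CE(X)$, while
the block of $E^3$ meets $\CE(X)$ in $\{E^{\pm3}\}$. Merge these two blocks. The
curves $E$ and $E^{-1}$ give the same merged set, and different pairs
$\{E,E^{-1}\}$ give disjoint sets. Hence $U(X)\leq U_2(X)-V(X)$, where $V(X)$ is
the sum over all such $E$ of
$$|s_1+s_2|+|s_3|-|s_1+s_2+s_3|.$$
This quantity is $2$ if $s_3(s_1+s_2)<0$, and $0$ otherwise. By
Lemma~\ref{average}, the ratio $V(X)/N(X)$ tends to an integral, which we bound
from below by restricting to $3\nmid A$.

When $3\nmid A$ we have $\Delta\equiv-A\pmod3$. By Lemma~\ref{signs}, the signs
$\omega_3(\pm1)$ and $\omega_3(\pm2)$ equal $1$, while
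$\omega_3(3)=\omega_3(-3)=(\frac{-A}3)$ takes each value with probability
$\frac12$. Changing this value reverses $s_3$ and fixes $s_1$ and $s_2$. So, with
the other coordinates of $\Omega$ fixed, the mean of our quantity is $s_3^2$ if
$s_1+s_2\neq0$, and is $0$ otherwise.

If $\alpha\beta=-1$, exactly one of $s_1$ and $s_2$ vanishes, and so
$s_1+s_2\neq0$. Also, by (\ref{three}) and Lemma~\ref{signs},
$$s_3^2=\tfrac12(1+\eps_3\eps_{-3})
=\tfrac12\Bigl(1+\eta\alpha\prod_{\nu\neq2,3}\omega_\nu(-1)\Bigr).$$
The product here has mean $c'=\frac35P_{-1}/(1-2q_3)<0.5616$. By
Proposition~\ref{two},
$$\int_\CM\frac{1-\alpha\beta}2\cdot\frac{1+c'\eta\alpha}2
=\frac14\Bigl(\frac{639}{512}-\frac{19}{64}\,c'\Bigr)>0.27.$$
Dropping the normalizing factors $(1-2^{-10})^{-1}$ and $(1-3^{-10})^{-1}$,
which exceed $1$, we conclude that
$$\lim_{X\to\infty}\frac{V(X)}{N(X)}>(3^{-5}-6^{-5})\cdot\frac23\cdot0.27
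>0.000717.$$
With (\ref{u2}) this gives $1-\kappa<0.433711-0.000717<0.433$, so
$\kappa>0.567$.

For the upper bound, note that the curves with $\delta\leq2$ form a single block
in each twist class. The triangle inequality therefore gives
$$U(X)\geq U_2(X)-2\,\#\{E\in\CE(X):\delta(E)>2\}.$$
The curves with $\delta>2$ have density at most $\sum_{p\geq3}p^{-5}<0.00451$.
Hence $1-\kappa>0.4331-0.00902>0.424$, so $\kappa<0.576$.
\qed

\section{Counting curves: Proof of Theorem~\ref{main}}\label{count}

The optimization below is that of \cite[\S6]{BS5} and \cite[\S3]{BSZ}, carried
out with the weights $\phi$ and $1-\phi$ in place of a family and its complement.

\medskip

\noindent{\bf Proof of Theorem~\ref{selmer}:}
For an integer $r\geq0$, put $w=(-1)^r$ and $g=5^r-3+2w$. The values of $g$ at
$r=0,1,2,3$ are $0,0,24,120$, and $g$ increases from then on. Writing ${\bf 1}$
for an indicator function, we have
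\begin{equation}\label{paired}
\begin{array}{ll}
\displaystyle{\bf 1}_{r=1}\geq\frac{1-w}2-\frac g{120},\qquad&
\displaystyle{\bf 1}_{r=0}\geq\frac{1+w}2-\frac g{24},\\[2.5ex]
\displaystyle{\bf 1}_{r\leq1}\geq1-\frac g{24},&
\displaystyle r\leq\frac{1-w}2+\frac g{12},
\end{array}
\end{equation}
and also
\begin{equation}\label{unpaired}
{\bf 1}_{r\leq1}\geq1-\frac{5^r-1}{24},\qquad r\leq\frac{5^r+15}{20}.
\end{equation}
Take $r=r(E)$. Then $5^r\leq\#\Sel_5(E)$, and $w=w(E)$ by Theorem~\ref{thDD}. Sums
below are over $\CE(X)$. By (\ref{balance}) and Lemma~\ref{average}, applied to
$\phi$ and to $1-\phi$,
$$\sum\phi\,\frac{1\pm w}2=\Bigl(\frac\kappa2+o(1)\Bigr)N(X),\qquad
\sum\phi\,g\leq(3\kappa+o(1))N(X),$$
$$\sum(1-\phi)\,5^r\leq\bigl(6(1-\kappa)+o(1)\bigr)N(X).$$
Multiply the first two inequalities in (\ref{paired}) by $\phi$ and sum. Since
$\phi\leq1$, the lower densities of the sets $r=1$ and $r=0$ are at least
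$$\frac\kappa2-\frac{3\kappa}{120}=\frac{19\kappa}{40}\qquad\mbox{and}\qquad
\frac\kappa2-\frac{3\kappa}{24}=\frac{3\kappa}8.$$
For the set $r\leq1$, use (\ref{paired}) with weight $\phi$ and (\ref{unpaired})
with weight $1-\phi$. This gives the lower density
$\frac78\kappa+\frac{19}{24}(1-\kappa)=\frac{19}{24}+\frac\kappa{12}$.

In the same way, the average of $r$ over $\CE(X)$ is at most
$\frac34\kappa+\frac{21}{20}(1-\kappa)+o(1)$. The $O(X^{1/2})$ curves with $AB=0$
do not affect this bound: as $r^2\leq5^r$, Cauchy's inequality and
Theorem~\ref{thBS} show that the sum of $r$ over them is $O(X^{2/3})$.
\qed

\noindent{\bf Proof of Theorem~\ref{main} and Corollary~\ref{cor}:}
The integer $r(E)$ is the dimension of $\Sel_{5^\infty}(E)[5]$. By Cassels'
theorem, $\Sel_{5^\infty}(E)\cong(\Q_5/\Z_5)^s\oplus G\oplus G$ with $G$ finite.
So if $r(E)\leq1$ then $s=r(E)$. Theorem~\ref{thOA} then shows that
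$\rk(E)=\rk_\an(E)=r(E)$ and that the Tate--Shafarevich group is finite.
Moreover, $\rk(E)\leq r(E)$ for every $E$. Thus Theorem~\ref{selmer} gives
(\ref{precise}), and the numerical assertions follow from $\kappa>0.567$:
$$\frac{19\kappa}{40}>0.2693,\qquad\frac{3\kappa}8>0.2126,\qquad
\frac{19}{24}+\frac\kappa{12}>0.8389,\qquad
\frac{21}{20}-\frac{3\kappa}{10}<0.88.$$
\qed

\begin{remark}\label{without}{\em
Here is a bound that avoids Theorem~\ref{thOA}. By \cite[Thm.~9 and
Lemmas~18--20]{BSZ}, there is a large family $S$ of density greater than
$0.7918$, defined by a condition on $E/\Q_5$, in which $\Sel_5(E)\cong\Z/5\Z$
implies $\rk(E)=\rk_\an(E)=1$ outside a set of density at most $0.00001$. Since
$-1$ is a square in $\Q_5$, the family $S$ is stable under twisting by $-1$, and
$\omega_5(-1)=1$. By Proposition~\ref{two}, the mean of $\omega_2(-1)$ on
$\Omega_2$ is
$$\frac{\int_\CM\alpha+2^{-5}\int_\CM\beta}{1-2^{-10}}=-\frac{253}{1023}.$$
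So the proportion of curves with $\eps_{-1}=-1$, among all curves or within $S$,
is exactly
$$\frac12+\frac3{10}\cdot\frac{253}{1023}\,P_{-1}>0.5586.$$
The proof of Lemma~\ref{average} applies unchanged within $S$. Using the
indicator function of $\eps_{-1}=-1$ in place of $\phi$, we find that a
proportion of at least
$\frac{19}{40}\cdot0.5586\cdot0.7918-0.00001>0.21$ of all curves have algebraic
and analytic rank $1$.}
\end{remark}

\begin{remark}\label{limit}{\em
No further twists can improve the constant $\kappa$. The products $w(E)w(E^d)$
are unchanged if all the signs in a twist class are reversed. For a given $X$,
make these reversals so that $+1$ is never in the minority in a class. The sign
$-1$ then occurs exactly $(N(X)-U(X))/2$ times. Thus the relations between
twists cannot, by themselves, show that the root number is $-1$ for a proportion
of curves greater than $\kappa/2<28.8\%$.

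To go further one needs information about $w(E)$ itself. For squarefree
$\Delta$ it is, up to factors at $2$, $3$, and $\infty$, the product of
$\mu(|\Delta|)$ and the Jacobi symbol $(\frac B{|\Delta|})$.
Merikoski~\cite{Mer} obtained cancellation in $\mu(4A^3+27B^2)$ under a
conjecture on Hecke eigenvalues, and noted that the Jacobi symbol is a further
obstacle. We have not been able to overcome it.}
\end{remark}

\end{document}
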